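\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rmod}{mod}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gldim}{gl.dim}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cEnd}{\mathcal{E}nd}

\newtheorem{therm}{Theorem}[section]
\newtheorem{propos}[therm]{Proposition}
\newtheorem{lemma}[therm]{Lemma}
\newtheorem{coro}[therm]{Corollary}
\newtheorem{rmk}[therm]{Remark}
\newtheorem{quest}{Question}

\begin{document}

\title{Some noncommutative crepant resolutions that are not connected by mutation}
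\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\geq 5$ we construct a complete local Gorenstein singularity of dimension $d$ with two noncommutative crepant resolutions that cannot be joined by Iyama--Wemyss mutations, even up to Morita equivalence and with mutation allowed at arbitrary summands. For large $d$ the singularity can be taken to be an isolated terminal cyclic quotient. Mutation preserves invariance under an automorphism of the ground field, and we destroy this invariance by applying a spherical twist to only some of the simple modules.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{IW}, Iyama and Wemyss define a mutation operation on the noncommutative crepant resolutions (NCCRs) introduced by Van den Bergh \cite{VdB}. Given a resolution $\End_R(M)$ of a Gorenstein singularity $R$, one keeps a summand of $M$ and exchanges the rest by means of an approximation. The result is a new resolution, derived equivalent to the old one. Mutation is the noncommutative counterpart of a flop, and in the homological minimal model programme for threefolds it reproduces flops \cite{Wem}.

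Kawamata proved that birational minimal models are connected by flops, in every dimension \cite{Kaw}. The corresponding problem for NCCRs is whether any two resolutions of $R$ are connected by mutations. The answer is positive for isolated compound Du Val threefold singularities that have an NCCR \cite{Wem}, and for anticanonical cones over del Pezzo surfaces \cite{NV}. In higher dimensions, Hara and Hirano connect the resolutions that arise from windows in quasi-symmetric representations \cite{HH}. To our knowledge, no singularity was known for which connectedness fails once mutation is allowed at arbitrary summands and Morita equivalent resolutions are identified.

We show that it fails in every dimension $d\geq 5$ (Theorem~\ref{thm:main}). Our singularities are anticanonical cones over $Y\times\PP^{d-4}$, where $Y$ is a small resolution of a six-nodal cubic threefold. For large $d$ it also fails for an isolated terminal cyclic quotient singularity (Theorem~\ref{thm:terminal}), although such a singularity is its own unique minimal model. In each example the two resolutions are derived equivalent, so Van den Bergh's conjecture on derived equivalence of NCCRs is not affected. We do not settle the problem in dimensions three and four.

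The obstruction comes from Dugas \cite{Dug}. He observed that silting mutation preserves invariance of the indecomposable summands under an automorphism, and that a twist along a non-invariant spherical module need not preserve it. Chang, Haiden and Schroll used the same principle for exceptional sequences \cite{CHS}. Nordskova \cite{Nor} and Ouchi and Yoshida \cite{OY} used it for stability conditions, with field automorphisms permuting the $(-1,-1)$-curves on a threefold, and we borrow that choice of symmetry. These arguments all move an object by an autoequivalence. This cannot work for our problem, since an autoequivalence does not change endomorphism rings. We therefore twist inside a finite-dimensional quotient of the resolution, where the twist does not extend, and then lift the outcome to a tilting complex (Lemma~\ref{lem:lift}). One untwisted simple module records which spherical module was used, and this makes the failure of invariance a property of the new ring itself (Proposition~\ref{prop:visible}).

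\section{Mutation of noncommutative resolutions}

In this section we recall Iyama--Wemyss mutation, and show that it preserves the existence of a semilinear symmetry fixing all simple modules.

Throughout, $R$ is a complete local normal Gorenstein $\C$-algebra of dimension $d$ with residue field $\C$. Modules are finitely generated right modules, $D^b(\Lambda)$ means $D^b(\rmod\Lambda)$, and $D=\Hom_\C(-,\C)$. Equivalences are $\C$-linear unless we say otherwise. An {\bf NCCR} of $R$ is a ring $\Lambda=\End_R(M)$, with $M\neq 0$ reflexive, that has finite global dimension and is maximal Cohen--Macaulay over $R$.

For $0\neq N\in\add M$, choose a right $\add N$-approximation $g:N'\to M$ and put
$$\mu^+_N(M)=N\oplus\ker g,\qquad \mu^-_N(M)=\mu^+_{N^*}(M^*)^*,$$
where $(-)^*=\Hom_R(-,R)$. The endomorphism rings of these modules are the {\bf mutations} of $\Lambda$. They are again NCCRs, and $\mu_N^+$ and $\mu_N^-$ are mutually inverse up to additive closure \cite[\S 6.1]{IW}. We call two NCCRs {\bf mutation equivalent} if they are joined by a finite sequence of mutations and Morita equivalences. In particular, we allow $M$ to be twisted by a rank one reflexive module or by a $\C$-algebra automorphism of $R$.

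An object $T$ of the Krull--Schmidt category $K^b(\proj\Lambda)$ is {\bf silting} if $\Hom(T,T[n])=0$ for $n>0$ and $T$ generates $K^b(\proj\Lambda)$ as a thick subcategory. For a projective module $Q$, the left silting mutation of $\Lambda$ at $Q$ is the sum of $Q$ and the cone of a left $\add Q$-approximation of $\Lambda$. Right mutation is defined dually. Both are silting, their additive closures do not depend on the approximations, and they are inverse operations \cite[\S 2.4]{AI}.

By \cite[Theorem 6.8]{IW} and its proof, $\End_R(\mu^-_N(M))$ is the endomorphism ring of the left silting mutation of $\Lambda$ at $\Hom_R(M,N)$. Since the operations are invertible, $\mu_N^+$ corresponds in the same way to right silting mutation, up to Morita equivalence.

The following lemma is essentially known (compare \cite{IR,IW2}).

\begin{lemma}\label{lem:nccr}
If $\Lambda$ is an NCCR of $R$, then every silting object $T\in K^b(\proj\Lambda)$ is a tilting complex, and $\Lambda'=\End(T)$ is an NCCR of $R$.
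\end{lemma}

\begin{proof}
There is a bimodule isomorphism $\Hom_R(\Lambda,R)\cong\Lambda$ \cite[Proposition 2.4]{IR}, and $\Lambda$ is Cohen--Macaulay. Hence $\RHom_R(\Lambda,R)\cong\Lambda$, and the complex $C=\RHom_\Lambda(T,T)$ satisfies $C\cong\RHom_R(C,R)$. Since $C$ has no cohomology in positive degrees, its dual has none in negative degrees. Thus $T$ is tilting and $\Ext_R^{>0}(\Lambda',R)=0$. So $\Lambda'$ is maximal Cohen--Macaulay. It has finite global dimension because it is derived equivalent to $\Lambda$.

Write $\Lambda=\End_R(M)$. If $\mathfrak p$ has height one, then $M_{\mathfrak p}$ is free. So $(T\otimes_\Lambda M)_{\mathfrak p}$ is a tilting complex over the discrete valuation ring $R_{\mathfrak p}$, with endomorphism ring $\Lambda'_{\mathfrak p}$. It is therefore a free module placed in a single degree $n$. This degree can be read off at the generic point, so it is independent of $\mathfrak p$. Put $M'=H^n(T\otimes_\Lambda M)^{**}$. The natural map $\Lambda'\to\End_R(M')$ is a map of reflexive modules that is bijective in codimension one, and so is an isomorphism.
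\end{proof}

Now fix a field automorphism $\sigma$ of $\C$. An additive functor $\theta$ is {\bf $\sigma$-semilinear} if $\theta(\lambda g)=\sigma(\lambda)\theta(g)$ for all scalars $\lambda$ and morphisms $g$. It {\bf fixes} an object $X$ if $\theta X\cong X$. We say that $\Lambda$ is {\bf $\sigma$-stable} if $\rmod\Lambda$ has a $\sigma$-semilinear autoequivalence fixing every simple module. Equivalently, $\proj\Lambda$ has one fixing every indecomposable object. This property is Morita invariant. The next result adapts \cite[Proposition 2.1]{Dug}.

\begin{propos}\label{prop:invariant}
An NCCR that is mutation equivalent to a $\sigma$-stable NCCR is $\sigma$-stable.
\end{propos}

\begin{proof}
Let $\Lambda$ be $\sigma$-stable, and let $T$ be its left silting mutation at $Q$. The case of right mutation is dual. The given autoequivalence $\theta$ of $\proj\Lambda$ extends to an exact autoequivalence of $K^b(\proj\Lambda)$, which acts trivially on the Grothendieck group. As $\theta$ fixes $\Lambda$ and $Q$, it takes a left $\add Q$-approximation of $\Lambda$ to another one. Hence it preserves $\add T$.

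The classes of the indecomposable objects of $\add T$ form a basis of the Grothendieck group \cite[Theorem 2.27]{AI}, so $\theta$ fixes each of these objects. Since $\add T\simeq\proj\End(T)$, the ring $\End(T)$ is $\sigma$-stable.
\end{proof}

Together with Lemma~\ref{lem:nccr}, this gives the criterion that we will use.

\begin{coro}\label{coro:criterion}
Suppose that $\Lambda$ is a $\sigma$-stable NCCR of $R$, and that $T\in K^b(\proj\Lambda)$ is a silting object for which $\End(T)$ is not $\sigma$-stable. Then $\Lambda$ and $\End(T)$ are derived equivalent NCCRs of $R$ that are not mutation equivalent.
\end{coro}

\section{Spherical modules}

In this section we use spherical modules over a finite-dimensional algebra to produce silting objects as in Corollary~\ref{coro:criterion}.

Let $A$ be a basic finite-dimensional $\C$-algebra with $\gldim A\leq 3$, with simple modules $S_u$ and projective covers $P_u$. An object $F\in D^b(A)$ is {\bf $3$-spherical} if $\RHom(F,F)\cong\C\oplus\C[-3]$ and the Serre functor sends $F$ to $F[3]$. In this case there is an autoequivalence $\Phi_F$ of $D^b(A)$ with triangles
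$$\RHom(F,X)\otimes F\to X\to\Phi_F(X)\to$$
for all $X$ \cite{ST}. We fix the following data:
\begin{itemize}
\item $3$-spherical $A$-modules $F_1,\dots,F_s$ with $\RHom(F_i,F_j)=0$ for $i\neq j$;
\item a vertex $v$ with $\dim\Hom(P_v,F_i)=1$ for all $i$, and an integer $c\geq1$.
\end{itemize}
Put $E=F_1\oplus\dots\oplus F_s$ and $\Phi=\Phi_{F_s}\cdots\Phi_{F_1}$.

Let $B$ be the one-point extension of $A$ by $P_v^c$. Thus $B$ has one new vertex $w$, the $P_u$ remain projective over $B$, and $\rad P_w\cong P_v^c$. We have $\gldim B\leq3$, and $D^b(A)$ is the thick subcategory of $D^b(B)$ generated by the $P_u$. Let $I$ be the set of vertices of $B$, and define
$$L_u=\Phi^{-1}(S_u),\quad M_u=\Phi^{-1}(P_u)\quad(u\neq w),\qquad L_w=S_w[2],\quad M_w=P_w[2].$$
Each of the families $(L_i)_{i\in I}$ and $(M_i)_{i\in I}$ generates $D^b(B)$ as a triangulated category.

\begin{lemma}\label{lem:twist}
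Let $i,j\in I$ and $N\in\rmod A$.
\begin{enumerate}
\item $\RHom_B(M_i,L_j)$ is $\C$ if $i=j$, and is zero otherwise.
\item $\Hom_B(L_i,L_j[n])=0$ unless $0\leq n\leq4$. For $n=0$ it is $\C$ if $i=j$, and is zero otherwise.
\item $\RHom_B(\Phi^{-1}N,L_w)=0$, and $\Hom_B(L_w,\Phi^{-1}N[1])\cong\Hom_A(E^c,N)$ naturally in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $X\in D^b(A)$ we have $\RHom_B(P_w,X)=0=\RHom_B(X,S_w)$. This gives (1) and the first claim of (3).

Next we compute $\Phi(P_v)$, as in \cite[\S 3]{Dug}. Suppose that $X=\Phi_{F_{i-1}}\cdots\Phi_{F_1}(P_v)$ has $H^0(X)=P_v$, $H^2(X)=F_1\oplus\dots\oplus F_{i-1}$, and no other cohomology. By orthogonality and Serre duality,
$$\RHom(F_i,X)\cong\RHom(F_i,P_v)\cong\C[-3].$$
So there is a triangle $X\to\Phi_{F_i}(X)\to F_i[-2]\to$. It changes only $H^2$, which becomes an extension of $F_i$ by $H^2(X)$, and this extension splits by orthogonality. By induction we obtain a triangle
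$$P_v\to\Phi(P_v)\to E[-2]\to.$$

The resolution $0\to P_v^c\to P_w\to S_w\to0$ gives
$$\Hom_B(L_w,\Phi^{-1}N[n])\cong\Hom_A(P_v^c,\Phi^{-1}N[n-3])\cong\Hom_A(\Phi(P_v)^c,N[n-3]).$$
By the triangle, the only contributions to the last space are $\Ext_A^{n-1}(E^c,N)$ and, for $n=3$, $\Hom_A(P_v^c,N)$. So it vanishes unless $1\leq n\leq4$, and it is $\Hom_A(E^c,N)$ for $n=1$. This proves (3), and also (2) when exactly one of $i,j$ is $w$. The other cases of (2) hold because $\RHom_B(S_w,S_w)=\C$, $\Phi$ is an equivalence, and $\gldim A\leq3$.
\end{proof}

Now let $\Lambda$ be a basic NCCR of dimension $d$, with a fixed complete set of primitive orthogonal idempotents. We call $B$ a {\bf Calabi--Yau quotient} of $\Lambda$ if we are given a surjective algebra map $\Lambda\to B$ with the following two properties.
\begin{enumerate}
\item[(Q1)] If $f$ is the sum of those idempotents that have nonzero image in $B$, then $f\Lambda f\to B$ has a section that is an algebra map.
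\item[(Q2)] For all $X,Y\in D^b(B)$ and $n\in\Z$, the restriction map $\Hom_B(X,Y[n])\to\Hom_\Lambda(X,Y[n])$ is injective, with cokernel isomorphic to $D\Hom_B(Y,X[d-n])$.
\end{enumerate}
We then regard objects of $D^b(B)$ as objects of $D^b(\Lambda)$. The approximations in the next proof are those of silting reduction \cite{IY}.

\begin{lemma}\label{lem:lift}
If $B$ is a Calabi--Yau quotient of $\Lambda$ and $d\geq5$, then there is a silting object $T\in K^b(\proj\Lambda)$ such that $\RHom_\Lambda(T,L_i)$ is one-dimensional and lies in degree $0$ for every $i\in I$.
\end{lemma}

\begin{proof}
Put $e=1-f$ and $P=e\Lambda$. Let $\cD\subset D^b(\Lambda)$ consist of the complexes whose cohomology is annihilated by $e$, so that $\RHom(P,\cD)=0$.

\emph{Step 1: a t-structure on $\cD$.}
Since $d-1>\gldim B$, (Q2) shows that $\rmod B$ is closed under extensions in $\rmod\Lambda$. So every finite length $\Lambda$-module annihilated by $e$ is a $B$-module. By Krull's intersection theorem, the same holds for every finitely generated one. Hence the $L_i$ generate $\cD$ as a triangulated category.

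By (Q2) and Lemma~\ref{lem:twist}(2), we have $\Hom_\Lambda(L_i,L_j[n])=\Hom_B(L_i,L_j[n])$ for $n\leq0$, because $d-n\geq5$. So the $L_i$ form a simple-minded collection in $\cD$. Such a collection is the set of simple objects in the finite length heart of a bounded t-structure; see \cite{KY} and \cite[Theorem 2.5]{Bon}. In particular:
\begin{itemize}
\item[$(*)$] If $W\in\cD$ and $\Hom(W,L_i[n])=0$ for all $i$ and all $n<0$, then $W$ is an iterated extension of objects $L_i[n]$ with $n\geq0$.
\end{itemize}

\emph{Step 2: construction of $T$.}
Using the section in (Q1), put $X_i=M_i\otimes_Bf\Lambda\in K^b(\proj\Lambda)$. By adjunction, $\RHom_\Lambda(X_i,L_j)\cong\RHom_B(M_i,L_j)$. Moreover, the $X_i$ together with $P$ generate $K^b(\proj\Lambda)$.

We modify $X=X_i$ in two rounds. All the approximations below exist because the Hom spaces are finitely generated over $R$.

First, let $n$ be maximal with $\Hom(X,P[n])\neq0$. If $n>0$, replace $X$ by the cocone of a left $\add P[n]$-approximation. This lowers $n$, so after finitely many steps $\Hom(X,P[>0])=0$.

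Second, let $n$ be maximal with $\Hom(P,X[n])\neq0$. If $n>0$, replace $X$ by the cone of a right $\add P[-n]$-approximation. This lowers $n$. It preserves the previous vanishing, since $\Hom(P[1-n],P[>0])=0$.

We end with objects $T_i$ such that
$$\Hom(T_i,P[>0])=0=\Hom(P,T_i[>0]),\qquad\RHom(T_i,L_j)\cong\RHom_B(M_i,L_j).$$
The object $T=P\oplus\bigoplus_iT_i$ generates $K^b(\proj\Lambda)$. By Lemma~\ref{lem:twist}(1), $\RHom(T,L_i)$ is as claimed.

\emph{Step 3: $\Hom(T_i,T_j[>0])=0$.}
Choose $m\geq 0$ such that the terms of $T_i$ and the cohomology of all the $L_k$ lie in degrees $\geq-m$. Continue the second round of approximations on $T_j$, now with $n=0,-1,\dots,-m$. This gives a triangle $Q\to T_j\to Y\to$, in which $Q$ is an iterated extension of objects of $\add P,\dots,\add P[m]$ and $\Hom(P,Y[n])=0$ for $n\geq-m$. Thus $W=\tau_{\geq-m}Y$ belongs to $\cD$. Put $U=\tau_{<-m}Y$.

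For $n<0$ we have $\Hom(Y,L_k[n])\cong\Hom(T_j,L_k[n])=0$. Also $\Hom(U[1],L_k[n])=0$, by the choice of $m$. Hence $\Hom(W,L_k[n])=0$, and $(*)$ gives $\Hom(T_i,W[>0])=0$. We also have $\Hom(T_i,U[>0])=0$ by the choice of $m$, and $\Hom(T_i,Q[>0])=0$ by Step 2. Since $T_j$ is an iterated extension of $Q$, $U$ and $W$, the claim follows. So $T$ is silting.
\end{proof}

We can now recover the module $E$ from the ring $\End(T)$.

\begin{propos}\label{prop:visible}
Let $B$ be a Calabi--Yau quotient of $\Lambda$, with $d\geq5$, and let $T$ be as in Lemma~\ref{lem:lift}. If $\End(T)$ is $\sigma$-stable, then $\rmod A$ has a $\sigma$-semilinear autoequivalence that fixes $E$ and every simple module.
\end{propos}

\begin{proof}
Put $\Lambda'=\End(T)$. By Lemma~\ref{lem:nccr}, $\RHom(T,-):D^b(\Lambda)\to D^b(\Lambda')$ is an equivalence. It sends each $L_i$ to a simple module $L_i'$. Hence $G(N)=\RHom(T,\Phi^{-1}N)$ defines an exact functor $G:\rmod A\to\rmod\Lambda'$.

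By (Q2), $G$ is bijective on $\Hom$ and on $\Ext^1$, since $d-1>\gldim A$. So $G$ identifies $\rmod A$ with the category of finite length $\Lambda'$-modules whose composition factors are among the $L'_u$ with $u\neq w$. By (Q2) and Lemma~\ref{lem:twist}(3), there is a natural isomorphism
$$\Ext^1_{\Lambda'}(L'_w,G(N))\cong\Hom_A(E^c,N).$$

Let $\theta$ be a $\sigma$-semilinear autoequivalence of $\rmod\Lambda'$ fixing all simple modules. It preserves the image of $G$. So it induces a $\sigma$-semilinear autoequivalence $\theta_A$ of $\rmod A$, which fixes all simple modules. Since $\theta$ also fixes $L'_w$, we get natural isomorphisms of abelian groups
$$\Hom_A(E^c,N)\cong\Ext^1_{\Lambda'}(L'_w,GN)\cong\Ext^1_{\Lambda'}(L'_w,G\theta_AN)\cong\Hom_A(\theta_A^{-1}E^c,N).$$
By Yoneda's lemma and the Krull--Schmidt theorem, $\theta_AE\cong E$.
\end{proof}

\section{Examples}

We now construct an example in each dimension $d\geq5$. In this section $\sigma$ is complex conjugation.

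Let $V=\C^3$, and choose $\ell_1,\dots,\ell_6\in V^*$ such that
\begin{enumerate}
\item[(a)] any three of the $\ell_i$ are linearly independent;
\item[(b)] the six points $[\ell_i]\in\PP(V^*)$ do not lie on a conic;
\item[(c)] no projective transformation other than the identity permutes these six points;
\item[(d)] $\ell_2=\overline{\ell_1}$, and $\ell_3,\dots,\ell_6$ are real.
\end{enumerate}
Conditions (a)--(c) hold on a nonempty Zariski open subset of $(V^*)^6$. The tuples satisfying (d) form a real form of this vector space, so they are Zariski dense. Hence such a choice exists.

Let $K=\{a\in\C^6\mid\sum a_i\ell_i=0\}$, which has dimension $3$. Let $U=\C^6/\C(1,\dots,1)$, and let $\epsilon_1,\dots,\epsilon_6\in U$ be the images of the standard basis. For $y\in U$ define
$$t_y:K\to V^*,\qquad t_y(a)=\sum_i a_iy_i\ell_i,$$
and put
$$Y=\{([x],[y])\in\PP(V)\times\PP(U)\mid t_y(a)(x)=0\text{ for all }a\in K\}\subset\PP^2\times\PP^4.$$
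For $x\neq0$, the map $K\to U^*$ given by $a\mapsto(a_i\ell_i(x))_i$ is injective, by (a). So $Y$ is a $\PP^1$-bundle over $\PP^2$, and is a complete intersection of three divisors of type $(1,1)$. It is the projectivized logarithmic bundle of the six lines $\ell_i=0$; see \cite{DK}.

By adjunction, $\omega_Y=\cO(0,-2)$. The bundle $\cO(0,1)$ is globally generated with self-intersection number $3$, so it is big. The threefold $Y$ contains the six lines
$$C_i=\{\ell_i=0\}\times\{[\epsilon_i]\}.$$
By (d), complex conjugation followed by the exchange of $y_1$ and $y_2$ is a real structure on $Y$. It exchanges $C_1$ and $C_2$.

\begin{lemma}\label{lem:lines}
\begin{enumerate}
\item For $y\neq0$, the map $t_y$ has rank at most one if and only if $[y]=[\epsilon_i]$ for some $i$. In that case its image is $\C\ell_i$.
\item Each $C_i$ has normal bundle $\cO(-1)^2$ in $Y$.
\end{enumerate}
\end{lemma}

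\begin{proof}
We start with an observation. Let $V'\subset V$ be a plane, and let $\phi:V'\to V$ be a linear map such that $\ell_i\phi$ and $\ell_i|_{V'}$ are linearly dependent for every $i$. Then $\phi$ is a multiple of the inclusion. Indeed, the quadratic form $\ell\mapsto\ell\phi\wedge\ell|_{V'}$ vanishes at each $\ell_i$, so it is zero by (b). For $0\neq x\in V'$, every $\ell$ with $\ell(x)=0$ and $\ell|_{V'}\neq0$ then satisfies $\ell(\phi x)=0$. Such $\ell$ span the annihilator of $x$, so $\phi x\in\C x$. This proves the observation.

Note also that the annihilator of $K$ in $\C^6$ is $\{(\ell_i(x'))_i\mid x'\in V\}$.

(1) Suppose that the image of $t_y$ vanishes on a plane $V'$. For $x\in V'$, the vector $(y_i\ell_i(x))_i$ annihilates $K$. So there is a linear map $\phi:V'\to V$ with $\ell_i\phi=y_i\ell_i|_{V'}$ for all $i$. By the observation, $\phi$ is multiplication by a scalar $\lambda$. Thus $y_i=\lambda$ unless $\ell_i|_{V'}=0$, and the latter happens for at most one $i$. Conversely, $t_{\epsilon_i}(a)=a_i\ell_i$, and $a_i$ is not identically zero on $K$.

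(2) Take $i=1$ and $V'=\ker\ell_1$; the other cases are identical. The normal bundle of $C_1$ in $\PP^2\times\PP^4$ is $\cO(1)\oplus(U/\C\epsilon_1)\otimes\cO$. Differentiating the equations of $Y$, we see that a section of $N_{C_1/Y}$ is a pair $(\psi,y)\in(V')^*\oplus U/\C\epsilon_1$ such that
$$a_1\psi(x)+\sum_{i\geq2}a_iy_i\ell_i(x)=0\qquad(a\in K,\ x\in V').$$
As before, there is a map $\phi:V'\to V$ with $\ell_1\phi=\psi$ and $\ell_i\phi=y_i\ell_i|_{V'}$ for $i\geq2$. Since $\ell_1|_{V'}=0$, the observation applies and $\phi$ is a scalar. Hence $\psi=0$ and $y_2=\dots=y_6$, so the section is zero. Finally, $N_{C_1/Y}$ has degree $-2$ because $\omega_Y$ is trivial on $C_1$. So it is $\cO(-1)^2$.
\end{proof}

Let $\mathcal F=\cO(-1)\oplus\Omega^1(1)\oplus\cO$, the usual tilting bundle on $\PP^2$. Its restriction to any line is a sum of copies of $\cO$ and $\cO(-1)$. Writing $\mathcal F$ also for its pullback to $Y$, we set
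$$\cT=\mathcal F\oplus\mathcal F(0,1),\qquad A=\End(\cT),\qquad E_i=\RHom(\cT,\cO_{C_i}(-1)).$$
Let $v$ be the vertex of $A$ corresponding to the summand $\cO(-1,0)$.

\begin{lemma}\label{lem:tilting}
The bundle $\cT$ is tilting, $H^{>0}(Y,\cEnd(\cT)\otimes\omega_Y^{-k})=0$ for $k\geq0$, and $\gldim A\leq3$. Each $E_i$ is a $3$-spherical $A$-module with $\dim\Hom(P_v,E_i)=1$.
\end{lemma}

\begin{proof}
We claim that $H^{>0}(Y,\cEnd(\mathcal F)(0,b))=0$ for $b\geq-1$. The Koszul resolution of $\cO_Y$ has terms $\bigwedge^jK\otimes\cO(-j,-j)$ for $0\leq j\leq3$. Since $b-j\geq-4$, the factor $\PP^4$ contributes no higher cohomology. It therefore suffices to show that $H^n(\PP^2,\cEnd(\mathcal F)(-j))=0$ for $n>j$. For $j=0$ this holds because $\mathcal F$ is tilting, and for $j\geq2$ it is trivial. For $j=1$, the group $H^2$ is dual to $\Hom(\mathcal F,\mathcal F(-2))$, which vanishes by restriction to lines. This proves the claim, and with it the stated vanishing.

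The bundle $\cT$ generates $D^b(Y)$ because $Y$ is a $\PP^1$-bundle over $\PP^2$, so $\cT$ is tilting. Thus $A$ has finite global dimension, equal to the largest $n$ with $\Ext_A^n(DA,A)\neq0$. This group is $H^{n-3}(Y,\cEnd(\cT)\otimes\omega_Y^{-1})$, so $\gldim A\leq3$.

By Lemma~\ref{lem:lines}(2), the sheaf $\cO_{C_i}(-1)$ is $3$-spherical \cite{ST}. Since $\cT|_{C_i}$ is a sum of copies of $\cO$ and $\cO(-1)$, the complex $E_i$ is a module. Finally, $\Hom(\cO(-1,0),\cO_{C_i}(-1))=\C$.
\end{proof}

\begin{lemma}\label{lem:rigid}
No $\sigma$-semilinear autoequivalence of $\rmod A$ fixes both $E_1$ and every simple module.
\end{lemma}

\begin{proof}
The real structure of $Y$ gives a $\sigma$-semilinear autoequivalence that fixes the simple modules and exchanges $E_1$ and $E_2$. If the lemma were false, we could compose the two and obtain a linear autoequivalence $\beta$ that fixes the simple modules and satisfies $\beta E_1\cong E_2$.

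Restricting to projective modules, $\beta$ is an autoequivalence of $\add\cT$ fixing every indecomposable object. Consider the three summands
$$\cT_1=\cO(-1,0),\qquad\cT_2=\cO(-1,1),\qquad\cT_3=\cO(0,1).$$
By the Koszul resolution, $\Hom(\cT_1,\cT_2)=U^*$ and $\Hom(\cT_2,\cT_3)=V^*$. The kernel of the composition map $V^*\otimes U^*\to\Hom(\cT_1,\cT_3)$ is $K$, embedded by the equations of $Y$. So $\beta$ determines a pair $(g,h)\in GL(V^*)\times GL(U^*)$ that preserves $K$.

Contracting $K\subset V^*\otimes U^*$ with $y\in U$ gives the map $t_y$. By Lemma~\ref{lem:lines}(1), the automorphism of $\PP(U)$ induced by $h$ permutes the points $[\epsilon_i]$, and $g$ permutes the points $[\ell_i]$ in the same way. By (c), this permutation is trivial.

On the other hand, $E_i$ is one-dimensional at the vertices $\cT_1$ and $\cT_2$, and $U^*$ acts between these two spaces by evaluation at $\epsilon_i$. So $\beta E_1\cong E_2$ forces the permutation to be nontrivial, a contradiction.
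\end{proof}

\begin{therm}\label{thm:main}
Let $d\geq5$ and $Z=Y\times\PP^{d-4}$. Let $R$ be the completion of $\bigoplus_{k\geq0}H^0(Z,\omega_Z^{-k})$ at its homogeneous maximal ideal. Then $R$ is a normal Gorenstein ring of dimension $d$, and it has two derived equivalent NCCRs that are not mutation equivalent.
\end{therm}

\begin{proof}
Let $\pi:X\to Z$ be the total space of $\omega_Z$, with zero section $\iota$. Since $\omega_Z^{-1}$ is big and globally generated, $X$ maps projectively and birationally to the spectrum of the anticanonical ring. As $\omega_X$ is trivial, this ring is normal and Gorenstein of dimension $d$, and $X$ is a crepant resolution of it.

Put $\cV=\bigoplus_{j=0}^{d-4}\cT\boxtimes\cO(j)$. By Lemma~\ref{lem:tilting} and the K\"unneth formula, $\cV$ is a tilting bundle on $Z$ and $\pi^*\cV$ is a tilting bundle on $X$. The endomorphism ring of a tilting bundle on a crepant resolution is an NCCR \cite[\S 4]{IW2}. Completing, we obtain a basic NCCR of $R$,
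$$\Lambda=\prod_{k\geq0}\Hom_Z(\cV,\cV\otimes\omega_Z^{-k}),$$
with degree zero part $\Lambda_0=\End(\cV)$. The variety $Z$ and all the indecomposable summands of $\cV$ are defined over $\mathbb R$. Hence $\Lambda$ is $\sigma$-stable.

Let $B$ be the endomorphism ring of
$$(\cT\boxtimes\cO)\oplus(\cO(-1,0)\boxtimes\cO(1)).$$
No other indecomposable summand of $\cT$ has a nonzero map to $\cO(-1,0)$. So $P_v$ is simple, and $B$ is the one-point extension of $A$ by $P_v^{d-3}$. Likewise, none of the remaining summands of $\cV$ has a nonzero map to the displayed bundle. So $B$ is both a corner and a quotient of $\Lambda_0$, and projective $B$-modules are projective over $\Lambda_0$. This gives (Q1) for the composite $\Lambda\to\Lambda_0\to B$. It also shows that $D^b(B)\to D^b(\Lambda_0)\simeq D^b(Z)$ is fully faithful.

Restriction along $\Lambda\to\Lambda_0$ corresponds to $\iota_*$, and completion does not change morphisms between complexes of finite length. For $F,F'\in D^b(Z)$ we have $\iota^*\iota_*F\cong F\oplus F\otimes\omega_Z^{-1}[1]$. Therefore
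$$\Hom_X(\iota_*F,\iota_*F'[n])\cong\Hom_Z(F,F'[n])\oplus\Hom_Z(F,F'\otimes\omega_Z[n-1]).$$
Since $\dim Z=d-1$, the last summand is dual to $\Hom_Z(F',F[d-n])$. This is (Q2).

We can now apply Section~3 with $s=1$, $F_1=E=E_1$ and $c=d-3$. Let $T$ be the silting object of Lemma~\ref{lem:lift}. By Proposition~\ref{prop:visible} and Lemma~\ref{lem:rigid}, $\End(T)$ is not $\sigma$-stable. Corollary~\ref{coro:criterion} completes the proof.
\end{proof}

\begin{rmk}
\emph{An algebra is $\sigma$-stable if and only if its opposite is. So the two resolutions remain inequivalent if we also allow $M$ to be replaced by $M^*$.}
\end{rmk}

The bound $d\geq5$ comes from the morphisms of degree $4$ in Lemma~\ref{lem:twist}(2). For $d=4$, property (Q2) would turn them into morphisms of degree $0$ between different $L_i$. Our construction therefore leaves the following question open.

\begin{quest}
Are any two NCCRs of a singularity of dimension three or four mutation equivalent?
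\end{quest}

\section{Appendix: Connection to lens spaces}

The singularities in Theorem~\ref{thm:main} are not isolated. Here we obtain isolated examples from a different source of spherical modules. The four-vertex algebra of \cite[\S 4]{Dug} is the algebra of the category obtained from the cell poset of $S^3$, with two cells in each dimension, by factoring out the antipodal map. Its two spherical modules are the rank one local systems on $\mathbb{RP}^3$. This suggests using other lens spaces.

Let $\mu_5$ be the group of fifth roots of unity, with generator $\zeta$, and choose $\sigma$ with $\sigma(\zeta)=\zeta^2$. Let $\Delta$ be a simplicial complex triangulating a lens space $S^3/\mu_5$, with vertices $1,\dots,r$. Let $A$ be the incidence algebra whose modules are the covariant functors from the poset of nonempty simplices of $\Delta$ to $\rmod\C$. Chains in this poset have length at most $3$, so $\gldim A\leq3$.

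The projective module $P_u$ is supported on the simplices containing $u$, and the corresponding injective module is supported on the faces of $u$. For $\eta\in\mu_5$, let $E_\eta$ be the rank one local system with monodromy $\eta$. Pointwise tensor product with $E_\eta$ is an autoequivalence of $\rmod A$.

\begin{lemma}\label{lem:lens}
The modules $E_\eta$ are $3$-spherical and pairwise orthogonal. No $\sigma$-semilinear autoequivalence of $\rmod A$ fixes both $E_1\oplus E_\zeta$ and every simple module.
\end{lemma}

\begin{proof}
The constant module $E_1$ has a projective resolution with $\bigoplus_{\dim u=j}P_u$ in degree $-j$ and with the simplicial boundary maps. Indeed, its value at a simplex is the chain complex of that simplex. Hence $\Ext^*(E_\eta,E_{\eta'})$ is the cohomology of the lens space with coefficients in $E_{\eta'/\eta}$. This is $H^*(S^3,\C)$ if $\eta=\eta'$, and is zero otherwise.

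Apply the Nakayama functor to the resolution. The value of the resulting complex at $u$ is the chain complex of $\Delta$ modulo the simplices not containing $u$. It computes the local homology of $\Delta$ at an interior point of $u$. So its homology is one-dimensional, spanned by the image of the fundamental class. The structure maps are the quotient maps, and they respect these generators. Thus the Serre functor sends $E_1$ to $E_1[3]$. Since autoequivalences commute with the Serre functor, it also sends $E_\eta$ to $E_\eta[3]$.

A linear autoequivalence fixing the simple modules fixes the $P_u$. It acts on the one-dimensional spaces $\Hom(P_{u'},P_u)$, for $u\subseteq u'$, by scalars that form a $1$-cocycle. So it is isomorphic to tensoring with some $E_\gamma$. Comparing with the functor that applies $\sigma$ to all matrix entries, we see that a $\sigma$-semilinear autoequivalence fixing the simple modules sends each $E_\eta$ to $E_{\gamma\eta^2}$, for one fixed $\gamma$. But $\{\gamma,\gamma\zeta^2\}\neq\{1,\zeta\}$, because $\zeta^2\neq\zeta^{\pm1}$.
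\end{proof}

\begin{therm}\label{thm:terminal}
For every sufficiently large $d$ there is a cyclic group $G\subset SL_d(\C)$ such that $R=\C[[x_1,\dots,x_d]]^G$ is an isolated terminal singularity with two derived equivalent NCCRs that are not mutation equivalent.
\end{therm}

\begin{proof}
Take $d>\max(r,5)$ with $(d-1)!>8\cdot5^d$, and take a prime $p$ with $2\cdot5^d<p<4\cdot5^d$. We choose weights $a\in(\Z/p)^d$ with $\sum a_i=0$ such that
\begin{enumerate}
\item[(i)] $\sum b_ia_i\neq0$ for every nonconstant $b\in\{-2,\dots,2\}^d$;
\item[(ii)] no multiple of $a$ is represented by $d$ positive integers with sum $p$.
\end{enumerate}
There are $p^{d-1}$ tuples with sum zero. At most $5^dp^{d-2}$ of them violate (i), and at most $p\binom{p-1}{d-1}\leq p^d/(d-1)!$ violate (ii). Both numbers are less than $p^{d-1}/2$, so a suitable $a$ exists.

Let $G=\Z/p$ act diagonally with weights $a$. By (i), every $a_i$ is nonzero, so the singularity is isolated. By (ii), every nontrivial element of $G$ has age greater than one, so the singularity is terminal \cite[\S 4]{Reid}.

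The skew group algebra $\Lambda=\C[[x_1,\dots,x_d]]\rtimes G$ is a basic NCCR of $R$ \cite{VdB}. Its modules are the $\Z/p$-graded $\C[[x_1,\dots,x_d]]$-modules. Applying $\sigma$ to coefficients fixes all the simple ones, so $\Lambda$ is $\sigma$-stable.

Identify subsets of $\{1,\dots,d\}$ with vectors in $\{0,1\}^d$. Fix a tetrahedron $v$ of $\Delta$, and put
$$I=\{u\cup\{d\}\mid u\text{ a nonempty simplex of }\Delta\}\cup\{v\}\subset\Z^d.$$
Every element of $\Z^d$ lying between two elements of $I$ belongs to $I$. The incidence algebra $B$ of $I$ is the one-point extension of $A$ by $P_v$.

Let $S=\C[x_1,\dots,x_d]$, graded by $\Z^d$. The $B$-modules are the finite-dimensional graded $S$-modules supported on $I$. By the convexity of $I$, the category $D^b(B)$ is a full subcategory of the derived category of graded $S$-modules.

By (i), $I$ maps injectively to $\Z/p$. All elements of $I$ have between $2$ and $5$ nonzero entries, so (i) also shows that the only arrows of the McKay quiver between vertices of $I$ are the covering relations of $I$. Sending all other vertices to zero therefore defines a surjection $\Lambda\to B$. A section as in (Q1) sends each relation $u\leq u'$ to the monomial $x^{u'-u}$.

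For $X,Y\in D^b(B)$ we have
$$\Hom_\Lambda(X,Y[n])=\bigoplus_b\Hom_{\operatorname{gr}S}(X,Y(b)[n]),$$
where $b$ runs over the kernel of $\Z^d\to\Z/p$. By the Koszul resolution, a term can be nonzero only if $u'-u-b\in\{0,1\}^d$ for some $u,u'\in I$. By (i), $b$ is then constant. The bound on the sizes of $u$ and $u'$ leaves only $b=0$ and $b=-(1,\dots,1)$. The first term is $\Hom_B(X,Y[n])$. The second is dual to $\Hom_B(Y,X[d-n])$, by graded local duality. So (Q2) holds.

Now apply Section~3 with $F_1=E_1$, $F_2=E_\zeta$ and $c=1$. By Proposition~\ref{prop:visible} and Lemma~\ref{lem:lens}, the silting object of Lemma~\ref{lem:lift} has an endomorphism ring that is not $\sigma$-stable. The theorem follows from Corollary~\ref{coro:criterion}.
\end{proof}

\end{document}
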